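\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Gal}{\operatorname{Gal}}
\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\begin{document}

\title{The zeros of the $\fp$-adic $L$-function of an elliptic curve
with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ with complex multiplication by an
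imaginary quadratic field $K$. Write $g_{E/\Q}$ for the rank of $E(\Q)$,
and $t_{E/\Q,p}$ for the $\Z_p$-corank of the $p$-primary part of the
Tate-Shafarevich group $\sha(E/\Q)$. Conjecturally $t_{E/\Q,p}=0$ for
every prime $p$. This is a theorem of Gross-Zagier, Kolyvagin and Rubin
when $E$ has analytic rank at most one. For curves of higher rank, only
upper bounds are available as $p$ grows.

Suppose $E$ has good ordinary reduction at $p$, and let $\fp$ be a prime
of $K$ above $p$. Let $r_{E,\fp}$ be the order of the zero at $s=1$ of
the $\fp$-adic $L$-function $\fL_{E,\fp}(s)$, whose definition is
recalled in \S2. Rubin's main conjecture \cite{Ru} gives
\begin{equation}\label{mc}
g_{E/\Q}+t_{E/\Q,p}\leq r_{E,\fp}
\end{equation}
(see \cite[\S2]{CLS}). A bound for $r_{E,\fp}$ says more than the same
bound for the left hand side, because it also limits the degeneracy of
the $\fp$-adic height pairing. Coates, Liang and Sujatha
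\cite[Theorem 2.11]{CLS} proved that $r_{E,\fp}\leq(1+\epsilon)p$ for
large $p$. In \cite{CLS2} they used congruences of Katz at the
supersingular primes to bound $g_{E/\Q}+t_{E/\Q,p}$ by
$(1/2+\epsilon)p$, and that argument applies equally to $r_{E,\fp}$.
I have found no better bound in the literature.

Put
$$
d_p=[K(\mu_{p-1}):K].
$$
Thus $d_p$ is $\phi(p-1)/2$ if $K\subset\Q(\mu_{p-1})$, and $\phi(p-1)$
otherwise, where $\phi$ is Euler's function.

\begin{thm}\label{t1}
Let $\epsilon>0$. There is an effectively computable $c(E,\epsilon)$
such that, for every good ordinary prime $p\geq c(E,\epsilon)$, the
function $\fL_{E,\fp}(s)$ has at most $(3/2+\epsilon)d_p$ zeros in
$\Z_p$, counted with multiplicity. In particular,
$$
g_{E/\Q}+t_{E/\Q,p}\leq r_{E,\fp}\leq (3/2+\epsilon)\,d_p .
$$
\end{thm}

This improves on \cite{CLS2} whenever $d_p/p$ stays below $1/3$. It does
so for all large ordinary $p$ when $K=\Q(i)$ or $K=\Q(\sqrt{-3})$, where
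it gives $(3/8+\epsilon)p$ and $(1/4+\epsilon)p$ respectively. Its main
interest is that $d_p/p$ can be arbitrarily small, so that it yields a
bound of smaller order than $p$ at infinitely many primes, whatever the
rank of $E$.

\begin{cor}\label{c1}
For each $\epsilon>0$, the good ordinary primes with
$r_{E,\fp}\leq\epsilon p$ have positive lower density. Moreover, there
are infinitely many good ordinary primes with
$$
g_{E/\Q}+t_{E/\Q,p}\leq r_{E,\fp}\leq\frac{p}{2\log\log p}.
$$
\end{cor}

These results fall well short of the real aims of the subject. I do not
prove that $t_{E/\Q,p}$ vanishes in any new case. Nor do I prove that it
is bounded independently of $p$, as it is over function fields by the
work of Artin and Tate \cite{Ta}, or that $r_{E,\fp}=o(p)$ along all
primes. The method does give an absolute bound on average: by Theorem
\ref{main}, a Galois orbit of $d_p$ branches of the $\fp$-adic
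$L$-function, one of which is $\fL_{E,\fp}$, has at most $3/2+o(1)$ zeros
in $\Z_p$ per branch.

The use of the product formula is taken from \cite{CLS}. There the
$\fp$-adic $L$-function is evaluated at $s=p$, where one finds a very
large element of $K$. Here it is evaluated at $s=2$. The value is then,
up to a Gauss sum, a Lagrange resolvent of division values of the
Weierstrass $\wp$-function. This resolvent has size only about $p$, and
has $d_p$ conjugates over $K$ up to roots of unity. The argument is an
elliptic counterpart of the classical one, used for example by Iwasawa
\cite{Iw}, in which the size of the relative class number of $\Q(\mu_p)$
bounds the valuations of generalized Bernoulli numbers. In \S3 the bound
is made completely explicit for the curves $y^2=x^3-Dx$.

\section{$\fp$-adic $L$-functions and resolvents}

Let $K\subset\C$ be an imaginary quadratic field, and let $E$ be an
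elliptic curve over $K$ whose ring of $K$-endomorphisms is $\cO_K$. Then
$K$ has class number one. Every curve of \S1 is isogenous to such a
curve, and the quantities in \eqref{mc} are isogeny invariants. Fix a
Weierstrass equation for $E$ with coefficients $a_i\in\cO_K$. Let
$\cL=\Omega_\infty\cO_K$ be the period lattice of $dx/(2y+a_1x+a_3)$, and
identify $E(\C)$ with $\C/\cL$. The Weierstrass function of $\cL$ is
$\wp=x+(a_1^2+4a_2)/12$.

Let $\psi$ be the Gr\"ossencharacter of $E$, and $\ff=(f)\neq(1)$ its
conductor. Put
$$
S=\{\psi(\fa):\ \fa \text{ an integral ideal of $K$ prime to }\ff\}.
$$
Each integral ideal prime to $\ff$ has exactly one generator in $S$. We
have $\psi((\alpha))=\varepsilon(\alpha)\alpha$ for a character
$\varepsilon$ of $(\cO_K/\ff)^\times$, and $S$ is the set of all
$\alpha$ with $\varepsilon(\alpha)=1$. So $S$ is the inverse image of a
subgroup $S/\ff$ of $(\cO_K/\ff)^\times$. For $n\geq3$,
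$$
L_\ff(\bar\psi^n,n)=\sum_{\alpha\in S}\alpha^{-n}.
$$

Throughout, $p\geq5$ is a prime which splits in $K$ and is prime to the
discriminant of the equation. Fix an embedding of $\bar K$ in $\C_p$,
and let $\fp$ be the prime of $K$ which it induces. Let $v$ be the
valuation of $\C_p$ with $v(p)=1$, and put $\pi=\psi(\fp)$. For
$x\in\Z_p^\times$, write $x=\omega(x)\langle x\rangle$, where $\omega$ is
the Teichm\"uller character. By means of the fixed embedding, $\omega$
is also a character of $(\cO_K/\fp)^\times$ with algebraic values.

Let $\cI$ be the ring of integers of the completed maximal unramified
extension of $\Q_p$. The formal group $\hat E$ of $E$ at $\fp$, with
parameter $t=-x/y$, has height one. Hence there is an isomorphism
$\hat{\mathbb G}_m\simeq\hat E$ given by a power series
$$
t=\delta(u)=\Omega_\fp u+\cdots\in\cI[[u]],\qquad
\Omega_\fp\in\cI^\times .
$$
By \cite{CW} (see \cite[Proposition 2.4]{CLS}), there is a unique
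$H_\fp(T)\in\cI[[T]]$ such that $\fL_{E,\fp}(s)=H_\fp((1+p)^s-1)$
satisfies
\begin{equation}\label{int}
\Omega_\fp^{-n}\fL_{E,\fp}(n)=
(n-1)!\,\Omega_\infty^{-n}L_\ff(\bar\psi^n,n)\,(1-\pi^n/p)
\end{equation}
for all integers $n\geq1$ with $n\equiv1\bmod(p-1)$.

We shall also need the other branches. Define
$$
\Phi(z)=\sum_{\beta\in S/\ff}\wp(z+\beta\Omega_\infty/f).
$$
The Artin symbol of $\fa$ acts on $E_\ff$ as multiplication by
$\psi(\fa)$. So the points $\beta\Omega_\infty/f$ are permuted by
$\Gal(\bar K/K)$, and $\Phi$ is a rational function on $E$ defined over
$K$. These points are non-zero and have order prime to $p$, so none of
them reduces to the origin above $\fp$. Consequently $\Phi$ is given on
the formal group by a power series $\hat\Phi(t)\in\cI[[t]]$. Let $\nu$ be
the $\cI$-valued measure on $\Z_p$ such that
\begin{equation}\label{nu}
\int_{\Z_p}(1+u)^x\,d\nu(x)=\hat\Phi(\delta(u)).
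\end{equation}
For $0<j<p-1$ and $s\in\Z_p$, put
$$
\fL_j(s)=\int_{\Z_p^\times}\omega(x)^{-j}\langle x\rangle^{s-2}\,d\nu(x),
$$
and let $z_j$ be the number of zeros of $\fL_j$ in $\Z_p$, counted with
multiplicity. Let $J$ be the set of $j$ with $0<j<p-1$ whose class lies
in the subgroup $\Gal(K(\mu_{p-1})/K)$ of $(\Z/(p-1)\Z)^\times$. Thus
$1\in J$ and $\#J=d_p$.

\begin{thm}\label{main}
The functions $\fL_1$ and $\fL_{E,\fp}$ have the same zeros, with the
same multiplicities. There is an effectively computable $c_1$, depending
only on the equation of $E$, such that
$$
\sum_{j\in J}z_j\leq
\left(\frac32+\frac{2\log(c_1\log p)}{\log p}\right)d_p .
$$
\end{thm}

Theorem \ref{t1} follows at once from this and \eqref{mc}. The first
assertion is contained in the next lemma.

\begin{lem}\label{branch}
For all $s\in\Z_p$, we have
$\fL_1(s)=-\Omega_\fp^{-2}\,\omega(f)\langle f\rangle^s\,\fL_{E,\fp}(s)$.
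\end{lem}

\begin{proof}
For $n\geq3$, termwise differentiation of the series for $\wp$ gives
$$
\Phi^{(n-2)}(0)=(-1)^n(n-1)!\,(f/\Omega_\infty)^nL_\ff(\bar\psi^n,n).
$$
As a formal variable, $z$ is the logarithm of $\hat E$. Hence
$z=\Omega_\fp\log(1+u)$ and $(1+u)\,d/du=\Omega_\fp\,d/dz$. By
\eqref{nu} and \eqref{int}, for $n>1$ with $n\equiv1\bmod(p-1)$,
$$
\int_{\Z_p}x^{n-2}\,d\nu=\Omega_\fp^{n-2}\Phi^{(n-2)}(0)
=-\Omega_\fp^{-2}\,\omega(f)\langle f\rangle^n\,
\frac{\fL_{E,\fp}(n)}{1-\pi^n/p}.
$$
Let such $n$ tend to infinity in $\mathbb R$ and to $s$ in $\Z_p$. Then
$\pi^n$ tends to $0$. Also $x^{n-2}$ tends uniformly to $0$ on $p\Z_p$,
and to $\omega(x)^{-1}\langle x\rangle^{s-2}$ on $\Z_p^\times$. The lemma
follows.
\end{proof}

Let $Q$ be the generator $\Omega_\infty/\pi$ of $E_\fp$. For $0<j<p-1$,
define the resolvent
$$
G_j=\sum_{a=1}^{p-1}\omega(a)^j\,\Phi(aQ)\ \in\ K(E_\fp,\mu_{p-1}).
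$$
We estimate $G_j$ in turn at $\fp$, at the other finite places, and at
infinity.

\begin{prop}\label{padic}
If $G_j\neq0$, then $v(G_j)\geq z_j+1-j/(p-1)$.
\end{prop}

\begin{proof}
The point $Q$ lies in the formal group, so $t(Q)=\delta(\zeta-1)$ for a
primitive $p$-th root of unity $\zeta$. By \eqref{nu},
$\Phi(aQ)=\int\zeta^{ax}\,d\nu(x)$. Let
$\tau_j=\sum_a\omega(a)^j\zeta^a$. Since $\omega^j$ is non-trivial, the
sum $\sum_a\omega(a)^j\zeta^{ax}$ is zero for $x\in p\Z_p$, and equals
$\tau_j\,\omega(x)^{-j}$ for $x\in\Z_p^\times$. Therefore
\begin{equation}\label{gl}
G_j=\tau_j\,\fL_j(2).
\end{equation}
Stickelberger's theorem \cite[Proposition 6.13]{Wa} gives
$v(\tau_j)=1-j/(p-1)$.

Because $\nu$ is $\cI$-valued, $\fL_j(s)=H_j((1+p)^s-1)$ for some
$H_j\in\cI[[T]]$, and $H_j\neq0$ by \eqref{gl}. The zeros of $\fL_j$ in
$\Z_p$ correspond, with multiplicity, to the zeros $T_1,\dots,T_{z_j}$ of
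$H_j$ in $p\Z_p$. So $\prod_i(T-T_i)$ divides $H_j$ in $\cI[[T]]$. On
putting $T=(1+p)^2-1$, we obtain $v(\fL_j(2))\geq z_j$.
\end{proof}

\begin{lem}\label{integral}
The number $\Theta=\prod_{j\in J}G_j^{\,p-1}$ belongs to $\cO_K$.
\end{lem}

\begin{proof}
Since $\sum_a\omega(a)^j=0$, we may replace $\wp$ by $x$ in the
definition of $G_j$. Each point $aQ+\beta\Omega_\infty/f$ has order
divisible by $p$ and by at least one other rational prime. A torsion
point in the kernel of reduction at a finite place has prime power
order. Hence these points have integral $x$-coordinates, and $G_j$ is an
algebraic integer.

Let $\sigma\in\Gal(\bar K/K)$. Then $\sigma Q=bQ$ with $b$ prime to $p$,
and $\sigma$ acts on $\mu_{p-1}$ as the $k$-th power map for some
$k\in J$. As $\Phi$ is defined over $K$, we find
$\sigma G_j=\omega(b)^{-jk}G_{jk}$, the index being read modulo $p-1$.
Thus $\sigma$ permutes the numbers $G_j^{\,p-1}$ with $j\in J$, and so
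fixes $\Theta$.
\end{proof}

\begin{prop}\label{arch}
There is an effectively computable $c_1$, independent of $p$ and $j$,
such that $0<|G_j|\leq c_1\,p\log p$.
\end{prop}

\begin{proof}
We have
$$
aQ+\beta\Omega_\infty/f=\gamma\Omega_\infty/(\pi f),\qquad
\gamma=af+\beta\pi .
$$
Since $\pi\in S$, the Chinese remainder theorem shows that $\gamma$ runs
exactly once over the classes modulo $\ff\fp$ of the elements of $S$
prime to $\fp$. Also $\omega(a)=\omega(\gamma)/\omega(f)$. Hence
\begin{equation}\label{sum}
G_j=\omega(f)^{-j}\sum_\gamma\omega(\gamma)^j\,
\wp\!\left(\frac{\gamma\Omega_\infty}{\pi f}\right).
\end{equation}

Up to an additive constant independent of $z$, the function $\wp(z)$ is
the value at $s=0$ of the analytic continuation of
$\sum_{\lambda\in\cL}(z+\lambda)^{-2}|z+\lambda|^{-2s}$ (see
\cite[Chap.~VIII]{We}). The constant contributes nothing to \eqref{sum}.
It follows that
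$$
G_j=\omega(f)^{-j}\,(\pi f/\Omega_\infty)^2\,L_{\ff\fp}(\xi_j,1),
\qquad
\xi_j(\fa)=\omega(\psi(\fa))^j\,\frac{\bar\psi(\fa)}{\psi(\fa)} .
$$
Here $\xi_j$ is a unitary Hecke character of infinite order. By Hecke's
theorem, its $L$-function does not vanish at $s=1$. The omitted Euler
factors do not vanish there either. So $G_j\neq0$.

For the upper bound, choose each $\gamma$ in \eqref{sum} of least norm in
its class, so that $N\gamma\leq c_2p$. The function
$|\wp(z)|\operatorname{dist}(z,\cL)^2$ is bounded, so the term indexed by
$\gamma$ has absolute value at most $c_3p/N\gamma$. Here $c_2$ and $c_3$
depend only on the equation of $E$. Finally, the sum of $1/N\gamma$ over
all non-zero $\gamma\in\cO_K$ with $N\gamma\leq c_2p$ is $O(\log p)$.
\end{proof}

\begin{lem}\label{half}
We have $\sum_{j\in J}\left(1-j/(p-1)\right)\geq d_p/2$.
\end{lem}

\begin{proof}
Put $m=p-1$. We must show that $\sum_{j\in J}(1/2-j/m)\geq0$. The same
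sum over all $j$ prime to $m$ is zero, by the symmetry $j\mapsto m-j$.
This settles the case $K\not\subset\Q(\mu_m)$.

Otherwise $J$ is the kernel of the quadratic character $\eta$ of $K$,
viewed modulo $m$. The Hurwitz zeta function satisfies
$\zeta(0,x)=1/2-x$. Therefore
$$
\sum_{j\in J}\left(\frac12-\frac jm\right)
=\frac12\sum_{(j,m)=1}\eta(j)\left(\frac12-\frac jm\right)
=\frac12\,L(\eta,0)\prod_{\ell\mid m}(1-\eta(\ell)).
$$
This is non-negative, because $L(\eta,0)>0$ by the class number formula.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $B$ be any number
such that $|G_j|\leq Bp$ for all $j\in J$. By Lemma \ref{integral} and
Proposition \ref{arch}, $\Theta$ is a non-zero integer of $K$. Since
$N\fp=p$, it follows that
$$
p^{v(\Theta)}\leq|\Theta|^2\leq(Bp)^{2(p-1)d_p}.
$$
On the other hand, Proposition \ref{padic} and Lemma \ref{half} give
$$
v(\Theta)\geq(p-1)\Big(\frac{d_p}2+\sum_{j\in J}z_j\Big).
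$$
Combining the two inequalities, we obtain
\begin{equation}\label{final}
\sum_{j\in J}z_j\leq\left(\frac32+\frac{2\log B}{\log p}\right)d_p .
\end{equation}
By Proposition \ref{arch}, we may take $B=c_1\log p$. \qed

\medskip

We next prove Corollary \ref{c1}. Let $D_K$ be the discriminant of $K$.
For large $y$, put $M=|D_K|\prod_{\ell\leq y}\ell$, the product being
over primes. Every prime $p\equiv1\bmod M$ splits in $K$, and is
therefore good and ordinary once $y$ is large. For such $p$ we have
$K\subset\Q(\mu_{p-1})$. Mertens' theorem then gives
$$
d_p=\frac{\phi(p-1)}2\leq\frac p2\prod_{\ell\leq y}\Big(1-\frac1\ell\Big)
=\Big(\frac{e^{-C}}2+o(1)\Big)\frac p{\log y},
$$
where $C$ is Euler's constant. The first assertion follows from Theorem
\ref{t1} and Dirichlet's theorem, on fixing $y$ large enough.

For the second, take $p$ to be the least prime congruent to $1$ modulo
$M$. Linnik's theorem gives $\log p\ll\log M\ll y$, whence
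$\log\log p\leq\log y+O(1)$. By Theorem \ref{t1}, as $y$ tends to
infinity,
$$
r_{E,\fp}\leq\Big(\frac{3e^{-C}}4+o(1)\Big)\frac p{\log\log p}.
$$
Since $3e^{-C}/4=0.421\ldots$ is less than $1/2$, the proof is
complete. \qed

\section{The curves $y^2=x^3-Dx$}

Let $D$ be a fourth-power free non-zero integer, let $\Delta$ be the
product of its distinct prime factors, and take
$$
E:\ y^2=x^3-Dx .
$$
Here $K=\Q(i)$, and $\ff$ divides $4\Delta$ by \cite[Lemma 3.2]{CLS}.
This family contains the curves of rank two and three studied numerically
in \cite{CLS} and \cite{CLS2}. For it, no lower bound on $p$ is needed.

\begin{thm}\label{explicit}
Let $p\equiv1\bmod4$ be a prime not dividing $D$. Then the number of
zeros of $\fL_{E,\fp}(s)$ in $\Z_p$, and hence also
$g_{E/\Q}+t_{E/\Q,p}$, is at most
$$
\left(\frac34+
\frac{\log\big(16\Delta^2|D|^{1/2}\log(22\Delta^2p)\big)}{\log p}\right)
\phi(p-1).
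$$
\end{thm}

\begin{lem}\label{wp}
Let $z=\Omega_\infty w$, where $w\neq0$ has real and imaginary parts in
$[-1/2,1/2]$. Then $|\wp(z)|\leq|D|^{1/2}/(2|w|^2)$.
\end{lem}

\begin{proof}
We have $\wp'^2=4\wp^3-4D\wp$, so the values of $\wp$ at the half periods
are $0$ and $\pm D^{1/2}$. The function
$\Omega_\infty^2\wp(\Omega_\infty w)$ is the Weierstrass function of
$\Z[i]$. It is real on the boundary of the square, and monotone there
between consecutive half periods. Hence $|\wp|\leq|D|^{1/2}$ on the
boundary, where also $|w|^2\leq1/2$. Now apply the maximum principle to
$w^2\wp(\Omega_\infty w)$, which is holomorphic on the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
In \eqref{sum}, choose each $\gamma$ so that $\gamma/(\pi f)$ lies in the
square of Lemma \ref{wp}. Then
$$
N\gamma\leq pN\ff/2\leq8\Delta^2p .
$$
These $\gamma$ still lie in $S$, and so generate distinct ideals. The
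number of ideals of $\Z[i]$ of norm at most $X\geq1$ is at most
$\sqrt X(\sqrt X+1)\leq2X$. Partial summation therefore gives
$$
\sum_\gamma\frac1{N\gamma}\leq2\big(1+\log(8\Delta^2p)\big)
\leq2\log(22\Delta^2p).
$$
By Lemma \ref{wp},
$$
|G_j|\leq\frac{|D|^{1/2}\,pN\ff}2\sum_\gamma\frac1{N\gamma}
\leq16\Delta^2|D|^{1/2}\,p\log(22\Delta^2p).
$$
The theorem now follows from \eqref{final}, Lemma \ref{branch} and
\eqref{mc}, since $d_p=\phi(p-1)/2$.
\end{proof}

\end{document}
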